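\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\def\E{\mathrm{E}}
\def\var{\mathrm{var}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\title{Discrete Actions and Optimal Disclosure in\\ Coordination Games with Rational Inattention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interacting agents observe a public signal and flexibly acquire private information at a cost proportional to mutual information. With quadratic payoffs and a Gaussian state, it is standard to study an equilibrium with Gaussian actions. We show that any degree of strategic complementarity makes this equilibrium unstable. For every prior with finite variance and in every dimension, there is an equilibrium that resists invasion by small groups, and every such equilibrium uses a discrete set of actions. With a scalar Gaussian state that is worth learning about, the Gaussian equilibrium is the only equilibrium if and only if there is no complementarity. Stability also makes the dispersion of actions at most logarithmic in the information acquired. This allows us to solve the disclosure problem over all public signals when the state has many components: full disclosure is asymptotically optimal if and only if volatility has a nonnegative coefficient in welfare.
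\end{abstract}

\section{Introduction}

Suppose that a central bank addresses firms that want their prices to track both nominal demand and the prices of other firms. Each firm can learn whatever it likes about demand, and it pays for the amount it learns, measured by mutual information \citep{sims2003}. To decide what to announce, the bank must predict what the firms will learn and do. What should it predict?

When payoffs are quadratic and the state is Gaussian, there is a standard answer. If the average action is linear in the state, each agent faces a Gaussian target. A Gaussian signal is the best way to track such a target, and Gaussian signals make the average action linear. This \emph{Gaussian equilibrium} underlies much of what is known about price setting and transparency under rational inattention. The argument verifies a guess, however. It does not tell us whether other equilibria exist or whether the Gaussian one survives a small disturbance.

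We answer both questions. Our model is a quadratic game with a continuum of agents, an arbitrary prior on $\R^n$, and arbitrary signals. An equilibrium is \emph{stable} if there is $t>0$ such that no group of size at most $t$ can outperform the other agents by adopting a different strategy.

Our main result, Proposition \ref{main}, says that under any degree of strategic complementarity a stable equilibrium exists, and every stable equilibrium uses only finitely many actions in each bounded region. The only assumption on the prior is a finite variance. The conclusion is not special to this notion of stability. An equilibrium with non-discrete actions is not a local optimum of the potential of the game, and there are arbitrarily small perturbations after which best-response dynamics never return to it.

The reason is as follows. An agent loses little by concentrating her actions near the points of a fine grid. When many agents do so, the average action develops steps as a function of the state, and complementarity rewards those who use the same grid. Both the loss and the reward are small, but the ratio of the reward to the loss grows without bound as the grid becomes finer. For a general prior, we find a profitable pattern of this kind by extending the choice probabilities to complex actions.

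For a scalar Gaussian state, we also classify equilibria without appealing to stability. Each is either Gaussian or discrete. Provided that information is worth acquiring, the Gaussian equilibrium is unique exactly when there is no complementarity.

We then turn to disclosure. In a stable equilibrium, agents make largely the same mistakes: the dispersion of actions is at most logarithmic in the information acquired. With $n$ independent components of the state, it is $O(\ln n)$, whereas it is proportional to $n$ in the Gaussian equilibrium. The coefficient of dispersion in welfare therefore becomes irrelevant for large $n$. Full disclosure is asymptotically optimal among all public signals if the coefficient of volatility is nonnegative. Otherwise, the policymaker should disclose just enough to stop private acquisition.

Section \ref{model} sets up the model. Section \ref{discrete} studies equilibria, and Section \ref{disclosure} studies disclosure. Section \ref{applications} treats a price-setting game and a beauty contest, and Section \ref{conclusion} concludes. Proofs appear in the appendices.

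\subsection{Related literature}

Our starting point is \citet{ui2022a}, who finds optimal and robust disclosure rules when agents choose the precision of a Gaussian signal, building on \citet{ap2007}, \citet{cfp2014}, and \citet{uy2015}. Mutual information lies outside the class of costs in that paper. It is taken up by \citet{ui2022b}, who restricts attention to jointly Gaussian equilibria and shows that there is only one when the slope of the best response is at most $1/2$. Gaussian equilibria also appear in \citet{mw2009} and \citet{hl2023}. \citet{rigos2022} allows non-Gaussian priors and characterizes equilibria in continuous strategies. We show that, under complementarity, all equilibria with a continuous distribution of actions are unstable.

It is known that mutual information can produce multiple equilibria \citep{yang2015,my2022,fs2023}. The link between equilibria and an optimization problem is also known \citep{radner1962,denti2023,hl2023}, and we use it to prove existence.

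Discrete actions arise in single-agent problems in \citet{fix1978}, \citet{rose1994}, \citet{matejka2016}, and \citet{jung2019}, from whom we borrow the use of analyticity. There, discreteness comes from features of the prior or the loss, such as a bounded support, and the Gaussian quadratic problem is the leading exception. Here it comes from interaction and holds for every prior. In \citet{matejka2015}, an attentive seller chooses discrete prices to accommodate an inattentive buyer, and \citet{sp2017} obtains discreteness by requiring deterministic rules. That quantization can beat linear rules in a Gaussian team goes back to \citet{witsenhausen1968}, but his example relies on signaling, which is absent here. Our bound on dispersion applies a coding theorem of \citet{leg2018}.

\section{The model}\label{model}

The state $\theta\in\R^n$ has a finite second moment, and we call its components issues. In period 1, a policymaker commits to a public signal $y$, which may have any joint distribution with $\theta$. In period 2, a continuum of agents observe $y$ at no cost, acquire private information, and act. An agent who chooses $a\in\R^n$ when the average action is $A$ receives
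\[
-|a-\alpha A-\beta\theta|^2,\qquad \alpha<1,\ \beta>0,
\]
plus a term that is common to all agents and independent of her choice. Actions are strategic complements if $\alpha>0$. We write $k\equiv1-\alpha$, and $\theta^*\equiv\beta\theta/k$ is the action under complete information. For a random vector $X$, let $\|X\|^2\equiv\E|X|^2$ and $\var[X]\equiv\|X-\E X\|^2$. Information is measured in nats.

\subsection*{The subgame}

Fix a realization of $y$, and regard the posterior as the prior. We identify a private signal with the action it induces. A \emph{strategy} is thus a conditional distribution $P(da|\theta)$ such that $\|a\|$ and the mutual information $I(P)$ of $\theta$ and $a$ are finite. It costs $\lambda I(P)$, where $\lambda>0$. Signals are conditionally independent across agents, so a population using $P$ has the average action $A_P\equiv\E_P[a|\theta]$. The payoff to $P$ against a square-integrable average action $B=B(\theta)$ is
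\[
U(P,B)\equiv-\E_P|a-\alpha B-\beta\theta|^2-\lambda I(P).
\]
A strategy $P$ is an \emph{equilibrium} if it maximizes $U(\cdot,A_P)$. It is \emph{discrete} if the support of the marginal distribution of $a$ has finitely many points in every bounded set.

Given $P$, we write $A=A_P$ and $I=I(P)$, and we denote the marginal distribution of $a$ by $q$ and the target by $z\equiv\alpha A+\beta\theta$. The volatility is $V\equiv\var[A]$, and the dispersion is $D\equiv\|a-A\|^2$. Let $V^*\equiv\var[\theta^*]$. The following conditions are standard \citep[see][for the first two]{csiszar1974,jung2019}.

\begin{lemma}\label{foc}
Let $P$ be an equilibrium, and define
\[
Z\equiv\int e^{-|a-z|^2/\lambda}q(da),\qquad r_b\equiv e^{-|b-z|^2/\lambda}/Z\quad(b\in\R^n).
\]
\begin{enumerate}[\em (i)]
\item $P(da|\theta)=r_a\,q(da)$.
\item $\E r_b\le1$ for all $b$, with equality on the support of $q$.
\item $\E a=\E\theta^*$, $\ V^*-V=\|\theta^*-A\|^2+2D/k$, and $\lambda I\le\var[a]=V+D$.
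\end{enumerate}
\end{lemma}

Suppose that the issues are independent and normal with precision $\tau$. If $\tau<2\beta^2/\lambda$, exactly one $\gamma\in(0,1)$ solves
\begin{equation}\label{gamma}
\tau\lambda(1-\alpha\gamma)^2=2\beta^2(1-\gamma).
\end{equation}
In the \emph{Gaussian equilibrium}, $A=\E z+\gamma(z-\E z)$, and the components of $a-A$ are independent normal noises with variance $\gamma\lambda/2$ \citep[Proposition 1]{ui2022b}.

Our notion of stability is neutral stability with a uniform invasion barrier \citep{vc1987,bw1995,vs2009}.

\begin{definition}
Let $t\in(0,1/2]$. A strategy $P$ is \emph{$t$-stable} if $U(P,B)\ge U(P',B)$ for every strategy $P'$ and every $B=(1-s)A_P+sA_{P'}$ with $0\le s\le t$. It is \emph{stable} if it is $t$-stable for some $t$.
\end{definition}

A stable strategy is an equilibrium. The barrier $t$ may be arbitrarily small, but it must not depend on $P'$. In a game with finitely many strategies, every strict equilibrium has this property.

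Let $R(P')\equiv U(P,A)-U(P',A)$ be the loss from a unilateral deviation. Expanding the square gives $U(P,B)-U(P',B)=R(P')-2\alpha s\|A_{P'}-A\|^2$. Thus, every equilibrium is stable if $\alpha\le0$. If $\alpha>0$, then $P$ is $t$-stable if and only if
\begin{equation}\label{stable}
R(P')\ge2\alpha t\,\|A_{P'}-A\|^2\quad\text{for all }P'.
\end{equation}
The strongest case, $t=1/2$, is described by the potential
\[
L(P)\equiv k\,\E_P|a-\theta^*|^2+\alpha\,\E_P|a-A_P|^2+\lambda I(P).
\]

\begin{lemma}\label{potential}
Suppose that $\alpha>0$. A strategy is $1/2$-stable if and only if it minimizes $L$, and a minimizer exists.
\end{lemma}

\subsection*{The whole game}

An \emph{outcome} consists of a public signal and a measurable choice of an equilibrium after each realization. It is $t$-stable if almost all of these equilibria are. Welfare is
\[
W\equiv\zeta D+\eta V-\lambda I,
\]
where $\zeta,\eta\in\R$, the moments are now unconditional, and $I$ is averaged over $y$. Up to a constant, this form covers every symmetric quadratic material benefit summed over issues \citep{uy2015,ui2022a}. Full disclosure yields $\eta V^*$. Applying Lemma \ref{foc}(iii) after each $y$, we obtain
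\begin{equation}\label{welfare}
W-\eta V^*=-\eta\|\theta^*-A\|^2+(\zeta-2\eta/k)D-\lambda I.
\end{equation}

\section{Information acquisition and discrete actions}\label{discrete}

This section concerns the subgame. We first consider stable equilibria under an arbitrary prior, and then all equilibria under a smooth scalar prior.

\subsection{The discreteness of stable equilibria}

\begin{proposition}\label{main}
Suppose that $\alpha>0$. For every $n$ and every prior with a finite second moment, a stable equilibrium exists, and every stable equilibrium is discrete. If $n=1$, a $t$-stable equilibrium uses at most
\[
c\left(\frac1{\alpha t}+\frac{d^2+V^*}{\lambda}\right)
\]
actions within distance $d$ of $\E\theta^*$, where $c$ is an absolute constant.
\end{proposition}

The bound implies that, for fixed parameters and a fixed $t$, the $t$-stable equilibria cannot approximate a continuous distribution of actions by ever finer grids.

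To explain the result, take a bounded function $f$ with $\int f\,dq=0$, and let
\[
u_f\equiv\E[f(a)|\theta],\qquad v_f\equiv\E[f(a)(a-A)|\theta].
\]
Consider a deviation that slightly favors the actions at which $f$ is large:
\begin{equation}\label{tilt}
P_\varepsilon(da|\theta)\equiv\frac{1+\varepsilon f(a)}{1+\varepsilon u_f}\,P(da|\theta).
\end{equation}

\begin{lemma}\label{second}
If $P$ is an equilibrium, then, as $\varepsilon\to0$,
\[
R(P_\varepsilon)\le\tfrac{\lambda}{2}\varepsilon^2\|u_f\|^2+O(\varepsilon^3),\qquad
\|A_{P_\varepsilon}-A\|^2=\varepsilon^2\|v_f\|^2+O(\varepsilon^3).
\]
\end{lemma}

By \eqref{stable}, $t$-stability therefore requires
\begin{equation}\label{reverse}
4\alpha t\,\|v_f\|^2\le\lambda\|u_f\|^2.
\end{equation}
When $u_f$ is regarded as a function of the target, $v_f$ is $\lambda/2$ times its gradient. Hence \eqref{reverse} says that no $u_f$ oscillates rapidly. In the Gaussian equilibrium with $n=1$ and $\E\theta=0$, the choice $f(a)=\sin\omega a$ gives
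\[
u_f=e^{-\gamma\lambda\omega^2/4}\sin\omega A,\qquad
v_f=\tfrac12\gamma\lambda\omega\,e^{-\gamma\lambda\omega^2/4}\cos\omega A,
\]
and \eqref{reverse} fails once $\alpha t\gamma^2\lambda\omega^2>1$. The next lemma, which is the main step, shows that such an $f$ exists whenever actions are not discrete.

\begin{lemma}\label{key}
Let $P$ be an equilibrium. Suppose that there is $M<\infty$ such that $\|v_f\|\le M\|u_f\|$ for every bounded measurable $f$ with $\int f\,dq=0$. Then, $P$ is discrete. If $n=1$, at most $c(1+(M^2+d^2+\var[a])/\lambda)$ actions lie within distance $d$ of $\E a$, where $c$ is an absolute constant.
\end{lemma}

The proof extends $r_b$ to complex actions $b$, whose imaginary parts play the role of the frequency $\omega$. The complex actions that can be synthesized from the actions in use form an analytic set. The hypothesis bounds the imaginary parts on this set, and the maximum principle then forces the set to be discrete.\footnote{The argument uses only \eqref{stable} and the optimality of $P$ against a square-integrable target. Stable equilibria are therefore also discrete under any nonlinear target $z(A,\theta)$ that is Lipschitz and satisfies $(z(A',\theta)-z(A,\theta))\cdot(A'-A)\ge\alpha|A'-A|^2$ for some $\alpha>0$, since $t$-stability still implies \eqref{stable}.}

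The same deviations have implications for efficiency and dynamics. A \emph{best-response path} is a sequence $B_{j+1}=(1-\delta_j)B_j+\delta_jA_{P_j}$, where $P_j$ maximizes $U(\cdot,B_j)$ and $\delta_j\in(0,1]$ is an arbitrary speed of adjustment.

\begin{corollary}\label{dynamics}
Suppose that $\alpha>0$, and let $P$ be an equilibrium that is not discrete. There is a bounded $f$ such that the following holds for all small $\varepsilon>0$.
\begin{enumerate}[\em (i)]
\item $L(P_\varepsilon)<L(P)$.
\item Every best-response path starting at $A_{P_\varepsilon}$ satisfies $\inf_j\|B_j-A\|>0$.
\end{enumerate}
\end{corollary}

If each agent's material loss is $k|a-\theta^*|^2+\alpha|a-A|^2$, then $L$ is the social loss, and an efficient equilibrium exists, in line with \citet{hl2023}. By (i), it is never the Gaussian one.

\subsection{The Gaussian equilibrium as an exception}

Without strategic interaction, continuous actions are common. If $\alpha=0$ and $\beta\theta$ is the sum of a variable $X$ and an independent normal noise with mean zero and variance $\lambda/2$, the optimal action has the distribution of $X$, whatever that is. Interaction of either sign eliminates all such examples except the Gaussian one.

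\begin{proposition}\label{rigid}
Suppose that $n=1$, $\alpha\ne0$, and $\theta$ has a density that extends to an entire function on $\C$. If an equilibrium is not discrete, then $(\theta,a)$ is jointly normal. In particular, if the prior is not normal, every equilibrium is discrete.
\end{proposition}

The assumption holds for finite mixtures of normal distributions and for any state with an independent additive normal component. For a normal prior, we obtain the exact boundary of uniqueness.

\begin{corollary}\label{normal}
Suppose that $n=1$ and $\theta$ is normal with precision $\tau<2\beta^2/\lambda$.
\begin{enumerate}[\em (i)]
\item If $\alpha\le0$, the Gaussian equilibrium is the only equilibrium, and it is stable.
\item If $\alpha>0$, the Gaussian equilibrium is not stable. Other equilibria exist, and each of them uses an infinite discrete set of actions.
\end{enumerate}
\end{corollary}

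In the scalar case, discreteness does not depend on the cost being linear in information.

\begin{proposition}\label{convex}
Suppose that $n=1$, $\alpha>0$, and a strategy costs $C(I(P))$, where $C$ is convex and differentiable with $C'>0$. For every prior with a finite second moment, every stable equilibrium is discrete.
\end{proposition}

\section{Information disclosure with stable equilibria}\label{disclosure}

Throughout this section, we assume that $\alpha>0$.

\subsection{The social value of public information}

Agents can replace their idiosyncratic noise with a common deterministic rule. For a suitable random choice of the rule, this preserves the joint distribution of the state and an individual action, and it requires on average at most
\[
\kappa(I)\equiv\ln(1+I)+4
\]
additional nats. The gain from coordinating in this way is proportional to the dispersion, which leads to the following bound.

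\begin{proposition}\label{dispersion}
For every prior, a $t$-stable equilibrium satisfies
\[
D\le\frac{\lambda\,\kappa(I)}{2\alpha t}\le\frac{\lambda\,\kappa(V^*/\lambda)}{2\alpha t}.
\]
\end{proposition}

With $n$ identically distributed issues, the bound is $O(\ln n)$, whereas $D=n\gamma\lambda/2$ in the Gaussian equilibrium. For $t=1/2$, we can calculate the limit of the equilibrium moments.

\begin{proposition}\label{limit}
Suppose that the issues are independent and normal with precision $\tau$. Let $\sigma^2\equiv\beta^2/(k^2\tau)$ and $m\equiv\min\{\sigma^2,\lambda/(2k)\}$. Along any sequence of $1/2$-stable equilibria with $n\to\infty$,
\[
\frac Dn\to0,\qquad\frac{\|\theta^*-A\|^2}{n}\to m,\qquad\frac In\to\frac12\ln\frac{\sigma^2}{m}.
\]
\end{proposition}

Let $\tau$ be the posterior precision after a Gaussian public signal. By \eqref{welfare}, welfare per issue relative to full disclosure converges to
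\begin{equation}\label{limitwelfare}
-\eta m-\frac\lambda2\ln\frac{\sigma^2}{m}.
\end{equation}
As long as agents acquire information, $m$ does not depend on $\tau$. Public information then crowds out private information one for one, and its social value is positive for all $(\zeta,\eta)$. In the Gaussian equilibrium, by contrast, crowding out is more than one for one and can reduce welfare \citep{ui2022b}.

\subsection{The optimal and robust disclosure of public information}

We now compare all public signals, whether Gaussian or not.

\begin{proposition}\label{optimal}
Fix $t\in(0,1/2]$.
\begin{enumerate}[\em (i)]
\item Suppose that $\eta\ge0$. For every $n$ and every prior, no $t$-stable outcome improves on full disclosure by more than $c\lambda$, where $c$ depends only on $(\alpha,t,\zeta,\eta)$.
\item Suppose that $\eta<0$ and the issues are independent and normal with precision $\tau_\theta$. Let
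\[
\tau^*\equiv\max\left\{\tau_\theta,\ \frac{2\beta^2}{\lambda(1-2\alpha t)}\right\}.
\]
A Gaussian public signal with precision $\tau^*-\tau_\theta$ on each issue, followed by no acquisition, is a $t$-stable outcome. It improves on full disclosure by $n|\eta|\beta^2/(k^2\tau^*)$, and no $t$-stable outcome improves on it by more than $O(\sqrt n\ln n)$.
\end{enumerate}
\end{proposition}

Thus, with normal issues, full disclosure maximizes welfare per issue in the limit if and only if $\eta\ge0$. An analysis based on the Gaussian equilibrium gives a different answer: for any $\eta$, withholding information yields a gain proportional to $n$ when $\zeta$ is large enough. \citet{ui2022a} finds that the sign of $\eta$ determines whether full disclosure is best under the worst-case information cost. Here the same sign is decisive at every given cost.

These rules are also robust. Suppose that the policymaker knows only that $\lambda\ge\underline\lambda>0$. The rule for $\underline\lambda$ yields the same welfare under every such $\lambda$, because no acquisition remains $t$-stable when information is more expensive. No rule does asymptotically better at $\underline\lambda$, so this rule maximizes worst-case welfare per issue in the limit.

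For $t<1/2$, part (ii) lets the policymaker select among $t$-stable equilibria. For $t=1/2$, the proof shows that no acquisition is the only such equilibrium after her signal.

\section{Applications}\label{applications}

\subsection{Price-setting games}

Let $n=1$ and $\beta=k$. Interpret $\theta=\theta^*$ as nominal demand, $a$ as a price, and $\theta-A$ as real output. This is a static version of the aggregate part of the model of \citet{mw2009}, whose benchmark is $\alpha=0.85$.

As $\lambda\to0$, the Gaussian equilibrium has $2D/\lambda=\gamma\to1$ and $2\|\theta-A\|^2/\lambda=(1-\gamma)/k^2\to0$. Almost all pricing errors cancel in the aggregate. Discrete pricing changes this conclusion even with a single issue.

\begin{proposition}\label{prices}
Suppose that $\theta$ is normal and $\alpha>0$. Along any sequence of $1/2$-stable equilibria with $\lambda\to0$,
\[
\limsup\frac{2D}{\lambda}\le\frac{0.353}{\alpha},\qquad
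\liminf\frac{2\|\theta-A\|^2}{\lambda}\ge\frac{0.37}{1-\alpha}-\frac{0.353}{\alpha}.
\]
\end{proposition}

At $\alpha=0.85$ and for small $\lambda$, price dispersion is less than $42$ percent of its Gaussian value. The variance of output exceeds $\lambda$, whereas it is of order $\lambda^2$ in the Gaussian equilibrium.

\subsection{Beauty contest games}

Let $\beta=k$ and $\alpha>0$, and let the material benefit be $-\|a-\theta\|^2$, as in \citet{ms2002}. Then $\eta=1$ and $\zeta=2/k-1$. In the Gaussian equilibrium, more precise public information can reduce welfare when $\alpha$ is large \citep{ui2022b}. In $1/2$-stable equilibria, the limit \eqref{limitwelfare} is strictly increasing in $\tau$ for every $\alpha\in(0,1)$. The harmful effect of transparency thus disappears when there are many issues.

\section{Conclusion}\label{conclusion}

Rationally inattentive agents who wish to coordinate use a discrete set of actions in every stable equilibrium. This holds even when the prior is Gaussian and the loss is quadratic, the case in which a single agent acts continuously. Because their errors tend to be common, the case for withholding public information in order to sustain dispersion vanishes as the number of issues grows.

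The results have limits. When complementarity is weak and there are few issues, the grid of actions may be fine and the payoff differences small. We have not determined the exact grid or the exactly optimal public signal for a fixed $n$. Our arguments also rely on a common target and on mutual information, which makes nearby states no harder to distinguish than distant ones. Idiosyncratic targets, perceptual costs, and persistent states remain to be studied.

\appendix

\section{Proofs for Section \ref{model}}

\begin{proof}[Proof of Lemma \ref{foc}]
For a probability measure $q'$, let $Z_{q'}\equiv\int e^{-|a-z|^2/\lambda}q'(da)$, $\Phi(q')\equiv-\lambda\E\ln Z_{q'}$, and $P_{q'}(da|\theta)\equiv e^{-|a-z|^2/\lambda}q'(da)/Z_{q'}$. Writing $\mathrm{KL}$ for relative entropy, we have, for every kernel $P'$,
\[
\E_{P'}|a-z|^2+\lambda\E\,\mathrm{KL}(P'(\cdot|\theta),q')
=\Phi(q')+\lambda\E\,\mathrm{KL}(P'(\cdot|\theta),P_{q'}(\cdot|\theta)).
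\]
The expected relative entropy on the left is at least $I(P')$, with equality if $q'$ is the marginal of $P'$. Hence
\begin{equation}\label{gibbs}
\Phi(q)\le-U(P,A)\le-U(P_{q'},A)\le\Phi(q')
\end{equation}
whenever $\Phi(q')<\infty$. Taking $q'=q$ gives $-U(P,A)=\Phi(q)$ and $P=P_q$, which is (i).

By \eqref{gibbs}, $q$ minimizes $\Phi$. Mixing $q$ with a point mass at $b$ gives $\E\ln(1+\varepsilon(r_b-1))\le0$. After division by $\varepsilon\le1/2$, the integrand is at least $-2$, so Fatou's lemma gives $\E r_b\le1$. The function
\begin{equation}\label{laplace}
\E r_b=e^{-b\cdot b/\lambda}\,\E[r_0e^{2b\cdot z/\lambda}]
\end{equation}
is thus finite everywhere and extends to an entire function. Its integral with respect to $q$ is one, so it equals one on the support of $q$. This is (ii).

An affine transformation of $a$ does not raise $I$, so $\E[a-z]=0$ and $\E[a\cdot(a-z)]=0$. The first equation gives $\E a=\E\theta^*$. The second gives $D=k\,\E[A\cdot(\theta^*-A)]$, and hence
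\[
V^*-V=\|\theta^*\|^2-\|A\|^2=\|\theta^*-A\|^2+2D/k.
\]
The two equations also give $\|a-z\|^2=\var[z]-\var[a]$. Comparing $P$ with the constant action $\E z$ yields $\lambda I\le\var[a]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{potential}]
Since $k|a-\theta^*|^2+\alpha|a-B|^2=|a-\alpha B-\beta\theta|^2+\alpha k|B-\theta^*|^2$,
\begin{equation}\label{UL}
-U(P',B)=L(P')+\alpha\|A_{P'}-B\|^2-\alpha k\|B-\theta^*\|^2.
\end{equation}
It follows that
\begin{equation}\label{RL}
R(P')=L(P')-L(P)+\alpha\|A_{P'}-A\|^2,
\end{equation}
and \eqref{stable} gives the first claim.

For a measure $q'$ on $\R^n$ with mass at most one, define
\[
S_{q'}(\theta)\equiv\max_{B\in\R^n}\int e^{-(k|a-\theta^*|^2+\alpha|a-B|^2)/\lambda}q'(da)\in[0,1],\qquad
J(q')\equiv-\lambda\E\ln S_{q'}.
\]
The maximum is attained because the integral is continuous in $B$ and vanishes at infinity. For fixed $\theta$, the integrands are equicontinuous in $a$ and vanish at infinity uniformly in $B$. Thus, $S_{q'}(\theta)$ is vaguely continuous in $q'$, and $J$ is lower semicontinuous by Fatou's lemma. The set of such measures is vaguely compact and metrizable, and $J$ is finite at a point mass, so $J$ has a minimizer $q^*\ne0$. Its mass is one, since otherwise normalizing it would lower $J$.

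The identity at the start of the previous proof holds with the loss $k|a-\theta^*|^2+\alpha|a-B(\theta)|^2$ in place of $|a-z|^2$. Taking $B=A_{P'}$ shows that $L(P')\ge J(q')\ge J(q^*)$ for every strategy $P'$ with marginal $q'$. Now let $B^*(\theta)$ be a measurable maximizer in $S_{q^*}(\theta)$, and let $P^*(\cdot|\theta)$ be proportional to the corresponding integrand times $q^*$. The same identity gives $L(P^*)+\alpha\|A_{P^*}-B^*\|^2\le J(q^*)$. Hence $P^*$ minimizes $L$.
\end{proof}

\section{Proofs for Section \ref{discrete}}

\begin{proof}[Proof of Lemma \ref{second}]
For $q'=(1+\varepsilon f)q$, we have $Z_{q'}=(1+\varepsilon u_f)Z$ and $P_{q'}=P_\varepsilon$. By \eqref{gibbs}, $R(P_\varepsilon)\le-\lambda\E\ln(1+\varepsilon u_f)$. The first claim follows because $u_f$ is bounded and $\E u_f=0$. The second follows from $A_{P_\varepsilon}-A=\varepsilon v_f/(1+\varepsilon u_f)$.
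\end{proof}

The next proof uses three standard facts \citep[Chapter 1]{chirka1989}. The common zero set of any family of entire functions on $\C^n$ is an analytic set. An analytic set is locally connected, so its connected components are relatively open and analytic. An entire function whose modulus attains a maximum on a connected analytic set is constant on that set.

\begin{proof}[Proof of Lemma \ref{key}]
By translating and rescaling $a$ and $z$, we may assume that $\E a=0$ and $\lambda=1$. This divides $M^2$, $d^2$, and $\var[a]$ by $\lambda$. Let $s^2\equiv\var[a]$.

\emph{Step 1: a closed subspace.} The inequality $\|v_f\|\le M\|u_f\|$ holds for every bounded real $f$, because subtracting $\int f\,dq$ from $f$ leaves $v_f$ unchanged and does not increase $\|u_f\|$. Adding the squared inequalities for the real and imaginary parts extends it to complex $f$. Let $\mathcal H$ be the Hilbert space of square-integrable functions of $\theta$ with values in $\C\times\C^n$. Let $G\subset\mathcal H$ be the closure of the linear space of all pairs $(u_f,v_f)$ with $f$ bounded and complex. Then
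\begin{equation}\label{G}
\|v\|\le M\|u\|\quad\text{for all }(u,v)\in G.
\end{equation}

\emph{Step 2: complex actions.} For $b\in\C^n$, let $b\cdot b\equiv\sum_jb_j^2$, and define
\[
r_b\equiv r_0e^{2b\cdot z-b\cdot b},\qquad F(b)\equiv(r_b,\,(b-A)r_b).
\]
This agrees with the earlier definition of $r_b$ for real $b$. We claim that
\begin{equation}\label{growth}
\ln\|F(b)\|\le c_n(1+|b|^2+s^2),
\end{equation}
where $c_n$ depends only on $n$.

Jensen's inequality gives $Z\ge e^{-|z|^2-s^2}$. For real $x$, the identity $2|x-z|^2-|z|^2=|2x-z|^2-2|x|^2$ then gives $r_x^2\le e^{2|x|^2+s^2}r_{2x}$. By Lemma \ref{foc}(ii),
\[
\E r_x^2\le e^{2|x|^2+s^2}.
\]
Reweighting $q$ by a decreasing function of $|a-z|^2$ cannot raise the mean of $|a-z|^2$. Hence $|A-z|^2\le|z|^2+s^2$, and $|A|\le2|z|+s$. Finally, with $e_j$ denoting the $j$th unit vector,
\[
|r_b|=e^{|\mathrm{Im}\,b|^2}r_{\mathrm{Re}\,b},\qquad
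z_j^2\le e^{2z_j}+e^{-2z_j},\qquad
e^{\pm2z_j}r_x^2=e^{\pm2x_j+1/2}\,r_{x\pm e_j/2}^2.
\]
Together these estimates give \eqref{growth}.

For each $\theta$, $F(b)$ is entire in $b$. By \eqref{growth}, Fubini's theorem, and Cauchy's formula, $\varphi_g(b)\equiv\langle F(b),g\rangle$ is entire for every $g\in\mathcal H$. Therefore,
\[
\Sigma\equiv\{b\in\C^n:F(b)\in G\}=\{b:\varphi_g(b)=0\text{ for all }g\perp G\}
\]
is an analytic set. If $g\perp G$ and $f$ is bounded with compact support, Lemma \ref{foc}(i) gives
\[
\int f(a)\varphi_g(a)\,q(da)=\langle(u_f,v_f),g\rangle=0.
\]
Thus, $\varphi_g$ vanishes $q$-almost everywhere, and hence on the support of $q$. That is, $\Sigma$ contains the support of $q$.

\emph{Step 3: $\Sigma$ is discrete.} Since $A$ is real, $|b-A|\ge|\mathrm{Im}\,b|$. By \eqref{G}, $|\mathrm{Im}\,b|\le M$ on $\Sigma$. Consequently, $|e^{-b\cdot b}|\le e^{M^2-|\mathrm{Re}\,b|^2}$ on $\Sigma$, and the functions
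\[
e^{-b\cdot b},\quad b_1e^{-b\cdot b},\quad\ldots,\quad b_ne^{-b\cdot b}
\]
tend to zero as $|b|\to\infty$ in $\Sigma$. Each connected component of $\Sigma$ is closed, so their moduli attain maxima on it. All of these functions are therefore constant on the component. Taking ratios shows that the component is a single point. Components are relatively open, so $\Sigma$ is a closed set of isolated points, and $P$ is discrete.

\emph{Step 4: counting.} Let $n=1$. Choose $x$ in the support of $q$ with $|x|\le s$, and put $b_0\equiv x+i(2M+1)$ and $r\equiv r_{b_0}$. Then $\|r\|\ge\E r_x=1$. For $(u,v)\in G$, \eqref{G} gives
\begin{align*}
M+1&\le\|(b_0-A)r\|-M\|r\|\\
&\le\|(b_0-A)r-v\|+M\|r-u\|\le(M+1)\|F(b_0)-(u,v)\|.
\end{align*}
The distance from $F(b_0)$ to $G$ is thus at least one, so there is a unit vector $g\perp G$ with $|\varphi_g(b_0)|\ge1$. Every action in $[-d,d]$ is a zero of $\varphi_g$ within distance $d+|b_0|$ of $b_0$. Apply Jensen's formula on the disk with center $b_0$ and twice this radius. By \eqref{growth}, the number of these zeros is at most
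\[
\frac{c_1\left(1+(2d+3|b_0|)^2+s^2\right)}{\ln2}\le c\,(1+M^2+d^2+s^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Lemma \ref{potential} gives existence. A $t$-stable equilibrium satisfies \eqref{reverse}, so Lemma \ref{key} applies with $M^2=\lambda/(4\alpha t)$. The stated bound follows because $\alpha t<1$ and, by Lemma \ref{foc}(iii), $\E a=\E\theta^*$ and $\var[a]\le V^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dynamics}]
By Lemma \ref{key}, some bounded $f$ with $\int f\,dq=0$ satisfies $2\alpha\|v_f\|^2>\lambda\|u_f\|^2$. Lemma \ref{second} and \eqref{RL} give (i).

For (ii), let $\Psi(B)\equiv\inf_{P'}\{L(P')+\alpha\|A_{P'}-B\|^2\}$. The function $\sqrt\Psi$ is an infimum of $\sqrt\alpha$-Lipschitz functions, so $\Psi$ is continuous. By \eqref{UL}, a best response to $B$ attains the infimum. Hence $\Psi(A)=L(P)$ and
\[
\Psi(B_{j+1})\le L(P_j)+\alpha(1-\delta_j)^2\|A_{P_j}-B_j\|^2\le\Psi(B_j).
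\]
If $B_0=A_{P_\varepsilon}$, then $\Psi(B_j)\le L(P_\varepsilon)<\Psi(A)$ for all $j$, and continuity gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
If the support of $q$ has an accumulation point, the entire function \eqref{laplace} is identically one. By the uniqueness of Laplace transforms, the distribution of $z$ weighted by $r_0$ is normal with mean zero and variance $\lambda/2$. Thus, $z$ has the positive density
\[
p(z)=(\pi\lambda)^{-1/2}\int e^{-(a-z)^2/\lambda}q(da).
\]
This function is entire, and $|p(z)|\le(\pi\lambda)^{-1/2}e^{|z|^2/\lambda}$ on $\C$. By Lemma \ref{foc}(i), $A=z+\lambda p'(z)/(2p(z))$. The definition of the target then gives, almost surely,
\[
\theta=h(z)\equiv\frac1\beta\left(kz-\frac{\alpha\lambda}{2}\,\frac{p'(z)}{p(z)}\right).
\]

Let $\mu$ be the density of $\theta$. If $h'$ vanished at a real point, $\theta$ would fall in an interval of length $O(\delta^2)$ with probability at least of order $\delta$. This is impossible because $\mu$ is locally bounded. Thus, $h$ is strictly monotone on $\R$, and
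\[
p(z)=\pm\mu(h(z))h'(z).
\]
By analytic continuation, this equation holds on $\C$ outside the zeros of $p$.

Suppose that $p(z_0)=0$ for some $z_0\in\C$. Since $\alpha\ne0$, $h$ has a pole at $z_0$, so $\mu(h(z))=\pm p(z)/h'(z)\to0$ as $z\to z_0$. The image under $h$ of any punctured neighborhood of $z_0$ contains a neighborhood of infinity. Hence $\mu$ vanishes at infinity in $\C$, and Liouville's theorem gives $\mu=0$, a contradiction.

Therefore, $p$ has no zeros. By Hadamard's factorization theorem, it is the exponential of a polynomial of degree at most two, so it is a normal density. It follows that $h$ is affine, $q$ is normal, and $(\theta,a)$ is jointly normal by Lemma \ref{foc}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{normal}]
Let $P$ be the Gaussian equilibrium and $P'$ any equilibrium. Adding the condition that $P$ is at least as good as $P'$ against $A_P$ and the reverse condition against $A_{P'}$ gives $2\alpha\|A_P-A_{P'}\|^2\ge0$. If $\alpha\le0$, the two equilibria therefore have the same normal target, and both marginals minimize $\Phi$. By the strict concavity of the logarithm, $Z_q=Z_{q'}$ almost surely, and hence for every $z\in\R$. Convolution with a normal density is injective, so $q=q'$ and $P=P'$. This proves (i).

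Let $\alpha>0$. Proposition \ref{main} shows that the Gaussian equilibrium is not stable and that another equilibrium exists. In a non-discrete equilibrium, the preceding proof gives $A=\E z+\gamma(z-\E z)$ with $\gamma=1-\lambda/(2\var[z])\in(0,1)$. This implies \eqref{gamma}, so the equilibrium is the Gaussian one.

It remains to exclude a bounded set of actions. Normalize $\E\theta=0$, and suppose that $|a|\le d$. Then $|z-\beta\theta|\le\alpha d$ and $r_b\ge e^{(2bz-b^2-2d|z|)/\lambda}$. Integrating over $\theta\ge0$ gives, as $b\to\infty$,
\[
\ln\E r_b\ge\left(\frac{2\beta^2}{\tau\lambda^2}-\frac1\lambda\right)b^2-O(b)\to\infty.
\]
This contradicts Lemma \ref{foc}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
Let $P$ be $t$-stable, and put $\lambda\equiv C'(I)$. Mutual information is convex in the strategy, so deviating to $(1-\delta)P+\delta P'$ gives
\[
0\le\delta\left(\E_{P'}|a-z|^2-\E_P|a-z|^2\right)+C(I+\delta(I(P')-I))-C(I).
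\]
Dividing by $\delta$ and letting $\delta\to0$ shows that $P$ is an equilibrium under the linear cost $\lambda I$. Let $R$ denote the deviation loss under this linear cost. We use the normalization and notation of the proof of Lemma \ref{key}. Step 2 of that proof does not use \eqref{G} and remains valid.

Let $\ell(f)\equiv\E[(f(a)-u_f)|a-z|^2]$, which is linear in $f$ and vanishes on constants. Take a bounded real $f$ with $\int f\,dq=0$ and $\ell(f)=0$. By \eqref{tilt}, $P_\varepsilon$ changes $\E|a-z|^2$ by $O(\varepsilon^2)$. Since $0\le R(P_\varepsilon)=O(\varepsilon^2)$, it also changes $I$ by $O(\varepsilon^2)$. The deviation loss under $C$ is therefore $R(P_\varepsilon)+o(\varepsilon^2)$, and \eqref{reverse} holds for this $f$. As in Step 1, \eqref{G} then holds on a closed subspace $G_0\subset G$ of codimension at most one.

Suppose that $P$ is not discrete. Then $z$ has a density, as at the start of the proof of Proposition \ref{rigid}, and $\Sigma=\C$ by the identity theorem. For each $\omega>0$, some nontrivial combination of $F(i\omega)$ and $F(i\omega+i)$ lies in $G_0$. We can write it as
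\[
u=r_0e^{2i\omega z}(c_1+c_2e^{2iz}),\qquad v=(i\omega-A)u+ic_2r_0e^{2i(\omega+1)z},
\]
where $|c_1|^2+|c_2|^2=1$. Since $r_0$ and $r_0e^{2iz}$ are linearly independent, $\|u\|$ is bounded away from zero uniformly in $\omega$. But $\|v\|\ge\omega\|u\|-\|r_0\|$, which contradicts $\|v\|\le M\|u\|$ for large $\omega$.
\end{proof}

\section{Proofs for Section \ref{disclosure}}

We use two results from information theory. The first is the strong functional representation lemma \citep[Theorem 1]{leg2018}. Their bound on the excess is $\log_2(1+I)+4$ with $I$ measured in bits, which implies the following version in nats.

\begin{lemma}\label{sfrl}
Let $\theta$ and $w$ be random vectors with finite mutual information $I$. There exist a random element $\xi$ independent of $\theta$ and a measurable function $g$ such that $(\theta,g(\theta,\xi))$ has the distribution of $(\theta,w)$ and the conditional Shannon entropy satisfies $H(g(\theta,\xi)|\xi)\le I+\kappa(I)$.
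\end{lemma}

The second is the Gaussian rate-distortion theorem \citep[Section 10.3]{ct2006}. If $X\in\R^n$ has independent normal components with variance $\sigma^2$, and $Y$ has mutual information $I$ with $X$, then
\begin{equation}\label{rd}
\|X-Y\|^2\ge n\sigma^2e^{-2I/n}.
\end{equation}
For each $I\ge0$, some $Y$ attains equality.

\begin{proof}[Proof of Proposition \ref{dispersion}]
Apply Lemma \ref{sfrl} to $(\theta,a)$. For almost every $\xi$, the deterministic rule $g(\cdot,\xi)$ is a strategy $P_\xi$, and its information equals the entropy of its action. Averaging over $\xi$ gives $\E_\xi R(P_\xi)\le\lambda\kappa(I)$ and $\E_\xi\|A_{P_\xi}-A\|^2=D$. The first inequality now follows from \eqref{stable}. The second follows from $\lambda I\le V+D\le V^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
The function $\psi(x)\equiv k\sigma^2e^{-2x}+\lambda x$ on $[0,\infty)$ is strictly convex and tends to infinity. Its minimizer is $x^*=\frac12\ln(\sigma^2/m)$. Apply Lemma \ref{sfrl} to an action that attains \eqref{rd} for $X=\theta^*$ and $I=nx^*$. The resulting deterministic strategies have no dispersion, so averaging over $\xi$ gives $\min L\le n\psi(x^*)+\lambda\kappa(nx^*)$. In a $1/2$-stable equilibrium, therefore,
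\[
\bigl(\psi(I/n)-\psi(x^*)\bigr)+k\left(\frac{\|a-\theta^*\|^2}{n}-\sigma^2e^{-2I/n}\right)+\frac{\alpha D}{n}\le\frac{\lambda\kappa(nx^*)}{n}.
\]
The three terms on the left are nonnegative, so each tends to zero. Thus, $I/n\to x^*$, $D/n\to0$, and $\|a-\theta^*\|^2/n\to m$. Finally, $\|a-\theta^*\|^2=\|\theta^*-A\|^2+D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{optimal}]
Since $\kappa$ is concave, the first inequality of Proposition \ref{dispersion} holds after averaging over $y$. By \eqref{welfare}, every $t$-stable outcome satisfies
\begin{equation}\label{upper}
W-\eta V^*\le-\eta\|\theta^*-A\|^2+c\lambda,\qquad
c\equiv\sup_{x\ge0}\left\{\frac{|\zeta-2\eta/k|}{2\alpha t}\kappa(x)-x\right\}<\infty.
\end{equation}
This proves (i). For (ii), let $\rho\equiv1-2\alpha t>0$.

\emph{The upper bound.} Fix any posterior and any $t$-stable equilibrium, and let $e\equiv z-A=k(\theta^*-A)$. Consider the deviation from $a$ to $a+w$, where $w$ is a square-integrable function of $\theta$ with finite entropy $H(w)$. It uses at most $I+H(w)$ nats, shifts the average action by $w$, and changes $\|a-z\|^2$ by $\|w\|^2-2\E[w\cdot e]$. By \eqref{stable},
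\begin{equation}\label{add}
\rho\|w\|^2-2\E[w\cdot e]+\lambda H(w)\ge0.
\end{equation}
Suppose that $\|e\|>0$, and put $\delta\equiv1/(2\sqrt n)$. Let $w'\equiv(\delta e+N)/\rho$, where $N$ is independent of $\theta$ and has independent centered normal components with variance $\delta(1-\delta)\|e\|^2/n$. Then
\[
\rho\|w'\|^2-2\E[w'\cdot e]=-\delta\|e\|^2/\rho.
\]
A normal vector with independent components of equal variance maximizes entropy for a given second moment. The mutual information of $\theta$ and $w'$ is thus at most $J\equiv-\frac n2\ln(1-\delta)\le\frac n2(\delta+\delta^2)$. Apply Lemma \ref{sfrl} to $(\theta,w')$, and average \eqref{add} over the rules $w=g(\cdot,\xi)$. We obtain
\[
\|e\|^2\le\frac{\rho\lambda(J+\kappa(J))}{\delta}\le\frac{n\rho\lambda}{2}+O(\sqrt n\ln n).
\]
The bound does not depend on the posterior, so it also holds on average over $y$. In addition, $\|\theta^*-A\|^2\le V^*=n\beta^2/(k^2\tau_\theta)$ by Lemma \ref{foc}(iii). Hence
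\[
\|\theta^*-A\|^2\le\frac{n\beta^2}{k^2\tau^*}+O(\sqrt n\ln n),
\]
and \eqref{upper} gives the required bound.

\emph{The proposed signal.} After this signal, $e\equiv\beta(\theta-\E[\theta|y])$ has independent normal components with variance $\nu\equiv\beta^2/\tau^*\le\rho\lambda/2$. Suppose that all agents choose $\E[\theta^*|y]$, so that the target is $\E[\theta^*|y]+e$. Write any deviation $P'$ as $\E[\theta^*|y]+w$, and let $I'$ be its information. Since $\|A_{P'}-A\|\le\|w\|$, \eqref{rd} gives
\begin{align*}
R(P')-2\alpha t\|A_{P'}-A\|^2
&\ge\rho\|w\|^2-2\E[w\cdot e]+\lambda I'\\
&=\frac{\|\rho w-e\|^2-n\nu}{\rho}+\lambda I'\\
&\ge\frac{n\nu}{\rho}\left(e^{-2I'/n}-1\right)+\lambda I'\ \ge\ 0.
\end{align*}
Thus, no acquisition is $t$-stable, and \eqref{welfare} gives the stated welfare. The last inequality is strict if $I'>0$. If $I'=0$, the first bound equals $\rho\|w\|^2$, which is positive unless $w=0$. For $t=1/2$, \eqref{RL} therefore shows that no acquisition is the unique minimizer of $L$.
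\end{proof}

\section{Proofs for Section \ref{applications}}

\begin{proof}[Proof of Proposition \ref{prices}]
We compare the equilibrium with rounding to a randomly shifted grid, as in \citet{zf1992}. Let $\sigma^2\equiv\var[\theta]$ and $d^2\equiv6\lambda/k$. Let $\xi$ be uniform on $[0,d)$ and independent of $\theta$, and let $w$ be the point of $\xi+d\mathbb Z$ nearest to $\theta$. Then $w-\theta$ is uniform on $[-d/2,d/2]$ and independent of $\theta$, so $k\|w-\theta\|^2=\lambda/2$. If $p$ is the density of $w$, a grid point $x$ has probability $d\,p(x)$ given $\xi$. Hence
\[
H(w|\xi)=-\int p(x)\ln(d\,p(x))\,dx\le\frac12\ln\frac{2\pi e(\sigma^2+d^2/12)}{d^2}.
\]
Each $\xi$ defines a strategy with no dispersion, so
\[
\frac{2}{\lambda}\min L\le1+\ln\frac{\pi e}{6}+\ln\left(1+\frac{2k\sigma^2}{\lambda}\right).
\]
In a $1/2$-stable equilibrium, put $x\equiv2k\|a-\theta\|^2/\lambda$. By \eqref{rd}, $2I\ge\ln(2k\sigma^2/(\lambda x))$. Therefore,
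\[
(x-1-\ln x)+\frac{2\alpha D}{\lambda}\le\ln\frac{\pi e}{6}+\ln\left(1+\frac{\lambda}{2k\sigma^2}\right).
\]
Both terms on the left are nonnegative, and the right-hand side is less than $0.353$ for small $\lambda$. Since $x-1-\ln x>0.36$ for $x\le0.37$, we obtain $x>0.37$ and $2D/\lambda<0.353/\alpha$. The result follows from $\|\theta-A\|^2=\|a-\theta\|^2-D$.
\end{proof}

\end{document}
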